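# Bounds on the gap of the Raise and Peel model away from the Temperley–Lieb point

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Raise and Peel model describes a one-dimensional interface that grows by local adsorption and recedes through avalanches. When the ratio $u$ of the two rates differs from one, the gap of its non-hermitian generator has been studied numerically. We prove that, for every $0<u\le1$, the first excited level is real, does not increase with the lattice size, and tends to a limit $\Delta(u)\le 2(1-\sqrt u)^2$. The relaxation time therefore diverges at least as $(1-u)^{-2}$ at the integrable point. An explicit lower bound for $u<1/2$ shows that this estimate is sharp at small $u$, where $\Delta=2-4\sqrt u+O(u)$. We also prove that $\Delta$ vanishes whenever the density of contact points does. We do not settle the conjecture that $\Delta>0$ for all $u<1$.

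## I. Introduction

The Raise and Peel model (RPM) [1] is a Markov process on restricted solid-on-solid interfaces. Tiles are adsorbed one at a time and desorbed in whole layers. Its only parameter is the ratio $u$ of the two rates. At $u=1$ the generator belongs to a Temperley–Lieb algebra and the model is conformally invariant.

For $u<1$, the published information on the gap $E_1(u,L)$ is numerical. Small lattices suggested a transition near $u=0.5$ [1]. Beccaria, Campostrini and Feo [2] diagonalized the generator up to $L=26$ and simulated it up to $L=64$. They found a massive phase below $u\simeq0.69$ and no plateau of $E_1$ above it, and they cautioned that one might appear at larger sizes. Alcaraz, Levine and Rittenberg [3] later measured a positive density of clusters throughout $u<1$ and inferred that the whole interval is massive. Jara and Alcaraz [4] placed the transition at $u=1.000(1)$. Their separate fit of the relaxation time gave an exponent $2.43$, with an apparent critical point $0.96$.

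In this paper we estimate the gap analytically. We show that $\Delta(u)=\lim_{L\to\infty}E_1(u,L)$ exists and that
$$\Delta(u)\le 2(1-\sqrt u)^2\qquad\text{for all }0<u\le1 .$$
A lower bound for $u<1/2$ has the same first two terms as $u\to0$.

The origin of the formula is simple. Each end of a large cluster is peeled at rate $1$ and advances at rate $u$. Making both rates equal to $\sqrt u$ costs $(1-\sqrt u)^2$ per unit time and per end. The main work is to show that the cluster then survives at no further exponential cost, without knowing which phase the model is in.

Several tools are borrowed. Ends with their own rates are modelled on boundary modified contact processes [5]. The percolation picture of Section IV C is the familiar one at $u=1$. There we use self-duality in the spirit of Harris [6], together with the cluster frequencies of Lyons and Schramm [7]. The lower bound is the computation of Holley and Liggett [8], with an exponential weight added.

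Section II defines the model and exhibits an order preserved by its dynamics. Section III states the theorem and identifies the gap with a coalescence rate. Sections IV and V prove the upper and lower bounds. Section VI discusses the results.

## II. The Raise and Peel model

### A. Definition of the model

Let $L\ge4$ be even. A configuration is a sequence of heights $h_0,\dots,h_L\ge0$ with $|h_{x+1}-h_x|=1$ and $h_0=h_L=0$. A site of height zero is a *contact point*. In the *substrate*, all even sites are contact points.

We set the desorption rate to one and assume $0<u\le1$. Each site $0<x<L$ carries an independent rate-one Poisson process of *marks*. Each mark has an independent label $U$, uniform in $[0,1]$. It is *hard* if $U\le u$ and *soft* otherwise. A mark at $x$ acts as follows.

1. At a peak it does nothing.
2. In a valley it raises $h_x$ by two if it is hard, and does nothing if it is soft.
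3. On a slope it finds the first site $z$ in the uphill direction with $h_z=h_x$, and lowers by two all heights strictly between $x$ and $z$.

A mark is *effective* unless it is soft and falls in a valley.

### B. Partitions and monotonicity

Call $x<z$ *mates* if $h_x=h_z\le h_w$ for all $x<w<z$. The resulting classes are *blocks*. The blocks of odd sites form a noncrossing partition $\pi$, which determines $h$. The even sites carry the complementary partition.

A block *covers* the sites strictly between its extreme sites. An odd block is *nested* if another odd block covers it, and *outer* otherwise. The contact points are the even sites covered by no odd block.

A site $x$ has a mate on its left exactly when $h_{x-1}>h_x$, and similarly on its right. An effective mark at $x$ removes $x$ from its block and merges the blocks of $x-1$ and $x+1$. It changes no other block. This description treats the two parities alike.

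We need a slightly more general dynamics, in which one block $T$ of $\pi$ may be *tagged*. The extreme sites of $T$ are its *ends*, and each end has parameters $(a,b)$. A mark at $x$ acts by the following rules.

* **(R1)** If $x$ is odd, it becomes an untagged singleton when $U\le u$, when it is an extreme site of an untagged block, or when it is an end of $T$ and $U\le a$.
* **(R2)** If $x$ is even, the blocks of $x\pm1$ merge in three cases: when $U\le u$; when $x-1$ has a mate on its right or $x+1$ has a mate on its left; and when $x$ lies just outside an end of $T$ and $U\le b$. A block that merges with $T$ becomes tagged.

We use three types of end:
$$\text{weak: }(a,b)=(1,u),\qquad \text{neutral: }(\sqrt u,\sqrt u),\qquad \text{strong: }(u,1).$$
With two weak ends this is the RPM itself, and $T$ merely follows one block. The same definitions apply to the even partition.

Write $\pi\le\pi'$ if every block of $\pi$ lies in a block of $\pi'$.

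**Lemma 1.** *Let two processes use the same marks, with $a'\le a$ and $b'\ge b$ at each end. If $\pi\le\pi'$ and $T\subset T'$ initially, then this holds at all times.*

*Proof.* Suppose that a soft mark isolates $x$ in the larger process. Then $x$ lacks a mate on one side in both processes. In the smaller process it is either untagged or the corresponding end of $T$, so it is isolated there too.

Suppose that a soft mark causes a merger in the smaller process. The condition on mates is inherited by the larger one. An end of $T$ is either the same end of $T'$ or has a mate further out in $\pi'$. So the merger also occurs in the larger process.

Hard marks act in both processes. ∎

Call an event *increasing* if it is preserved by adding marks at even sites and deleting marks at odd sites. By Lemma 1, these operations increase the state. Increasing events are positively correlated; this is Harris' inequality [6].

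We also run the dynamics on $\mathbb Z$, starting from singletons and possibly one tagged interval. Up to any fixed time there are infinitely many unmarked triples of consecutive sites in both directions. The evolution between two such triples depends only on the marks between them. Hence the process is well defined, and locally it agrees with the process on a long finite lattice.

Let $\beta_t$ be the process on $\mathbb Z$ started from untagged singletons, that is, from the substrate. Define
$$\theta(u)=\lim_{t\to\infty}\mathbf P(0\text{ is a contact point of }\beta_t).$$
By Lemma 1 this probability decreases with time. On a finite lattice it also decreases as the walls recede. Thus $\theta$ is the stationary density of contact points among even sites in the bulk, twice the cluster density of Ref. [3].

Let $B_t$ be the tagged set when all odd sites start tagged. That process is the RPM shifted by one site, and $B_t$ is its set of contact points. Therefore $\mathbf P(1\in B_t)\downarrow\theta$.

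## III. Operatorial description and the gap

The distribution of the interface evolves with $e^{-tH}$, where $H$ is the rate matrix. Let $E_1(u,L)$ be the smallest real part of a nonzero eigenvalue of $H$.

**Theorem.** *Let $0<u\le1$.*

*(a) $E_1(u,L)$ is itself an eigenvalue of $H$, and $E_1(u,L+2)\le E_1(u,L)$. In particular, $\Delta(u)=\lim_LE_1(u,L)$ exists.*

*(b) $\Delta(u)\le2(1-\sqrt u)^2$. If $\theta(u)=0$, then $\Delta(u)=0$.*

*(c) If $u<1/2$ and $y>1$ solves $y(y+1)=1/u$, then for every $L$*
$$E_1(u,L)\ge 2\Big(1-\frac1y\Big)\sqrt{\frac{y-1}{y+1}} .$$

The right side of (c) is $2-4\sqrt u+u+O(u^{3/2})$. Together with (b), this gives $\Delta(u)=2-4\sqrt u+O(u)$.

### A. The gap as a coalescence rate

Using the same marks, start $\pi^-_t$ from singletons and $\pi^+_t$ from a single block. By Lemma 1 every other trajectory lies between these two. Hence $p(t)=\mathbf P(\pi^-_t\ne\pi^+_t)$ is submultiplicative, and
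$$\kappa=-\lim_{t\to\infty}t^{-1}\log p(t)$$
exists. It is finite because the marks may be absent. It is positive because they may drive both processes to the substrate.

A left eigenvector $f$ of $H$ with eigenvalue $E\neq0$ is nonconstant, and
$$e^{-t\,\mathrm{Re}E}\,|f(\pi)-f(\pi')|\le2\|f\|_\infty\,p(t).$$
Thus $\mathrm{Re}\,E\ge\kappa$.

Conversely, let $N(t)$ be the expected number of blocks of $\pi^-_t$ minus that of $\pi^+_t$. Then $p(t)\le N(t)\le Lp(t)/2$. The Laplace transform of $N$ is rational, and its poles lie in the spectrum of $-H$. By Landau's theorem, the transform of a nonnegative function is singular at its abscissa of convergence [9]. That abscissa is $-\kappa$. So $\kappa$ is an eigenvalue, and
$$E_1(u,L)=-\lim_{t\to\infty}t^{-1}\log p(t).\tag{3.1}$$

### B. Dependence on the lattice size

Let $\sigma^\pm_t$ be the extremal processes of size $L+2$, with the same marks on the common sites. By Lemma 1, $\pi^\pm\le\sigma^\pm$.

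Call $\sigma$ an *outer coarsening* of $\pi$ if $\pi\le\sigma$ and every nested block of $\pi$ is a block of $\sigma$. The dynamics preserves this relation. Indeed, a mark at a site covered by an outer block of $\pi$ acts identically in both processes. Any other mark creates no nested block in $\pi$ and touches none of the existing ones in $\sigma$. Hence both $\pi^+$ and $\sigma^-$ are outer coarsenings of $\pi^-$ at all times.

We claim that every contact point of $\pi^-$ is a contact point of $\pi^+$ or of $\sigma^-$. This holds initially. A contact point is destroyed only by a hard mark at that site, which acts in all the processes at once.

New contact points of $\pi^-$ appear only when a mark hits an extreme site $z$ of an outer block, say the leftmost one. They lie between $z$ and its next mate $z'$. By induction, $z-1$ is a contact point of $\pi^+$ or of $\sigma^-$. That process has the same profile as $\pi^-$ on $[z-1,z']$, so it acquires the same new contact points. This proves the claim.

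If $\pi^-\ne\pi^+$, two outer blocks of $\pi^-$ are joined in $\pi^+$. Some contact point of $\pi^-$ is then covered in $\pi^+$, and hence in $\sigma^+$. By the claim it is a contact point of $\sigma^-$, so $\sigma^-\neq\sigma^+$. With (3.1), this proves part (a).

## IV. The upper bound

### A. Reduction to three strips

Consider the tagged process on a lattice of even size $M$, with all odd sites initially tagged. For end types $X$ on the left and $Y$ on the right, put
$$\lambda_M(X,Y)=\limsup_{t\to\infty}\big(-t^{-1}\log\mathbf P(T_t\ne\emptyset)\big).$$
We abbreviate weak and strong by $w$ and $s$.

**Lemma 2.** $E_1(u,3M)\le2\lambda_M(w,s)+\lambda_M(s,s)$.

*Proof.* Run three independent tagged processes with the marks in $[1,M-1]$, $[M+2,2M]$ and $[2M+1,3M-1]$. The first and third act on odd sites, with a weak end facing the wall and a strong end facing the centre. The second acts on even sites and has two strong ends. Suppose that all three survive until time $t$.

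Up to time $t$, every block of the two side processes lies in a block of $\pi^+$, and all their tagged sites lie in a single block of $\pi^+$. This follows mark by mark as in Lemma 1. A strong end behaves like a site with a mate further out, and the opposite strip supplies that mate. Marks outside the two strips only merge blocks or remove sites that belong to neither strip.

In the same way, the tagged sites of the middle process remain mates of $0$ and $3M$ in the even partition of $\pi^-$. They are therefore contact points of $\pi^-_t$ and are covered in $\pi^+_t$. So $p(t)$ is at least the product of the three survival probabilities, and (3.1) gives the result. ∎

We now treat the cases $\theta>0$ and $\theta=0$ separately.

### B. Positive density of contact points

Work on $\mathbb Z$ with common marks, and fix odd sites $j\le k$. Let $T_t$ be the tagged set started from the odd sites of $[j,k]$. Let $l_t$ be the left end of the process started from $[j,\infty)$, and $r_t$ the right end of the one started from $(-\infty,k]$. Corresponding ends have the same type.

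**Lemma 3.** *If $l_s\le r_s$ for all $s\le t$, then $T_t=B_t\cap[l_t,r_t]$, and $T_t$ is an outer block.*

*Proof.* Each of these tagged processes equals $\beta_t$ with some outer blocks merged and tagged. To see this, note that its rules differ from those of $\beta_t$ in only two ways. It may keep tagged a site that splits off from an outer block of $\beta_t$. It may also absorb an adjacent outer block that $\beta_t$ does not merge. Both preserve the stated form.

A mark strictly between the ends acts as in the process with all sites tagged. A mark at the left end $l$ moves that end to the next site of $B$ if $U\le a$, and otherwise leaves it in place. A mark at $l-1$ with $U\le b$ attaches the outer block of $\beta$ containing $l-2$. That block joins $B$ at the same moment, if it is not already in $B$. Other marks to the left of $l$ do not change $B\cap[l,\infty)$.

The right end is symmetric, and neither end's motion involves the other. Induction on the marks completes the proof. ∎

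**Proposition 4.** *If $\theta>0$, then $\limsup_M\lambda_M(w,s)\le(1-\sqrt u)^2$ and $\lambda_M(s,s)\to0$.*

*Proof.* First take both ends neutral. In the process started from $[j,\infty)$, the even partition has one infinite block, which ends at $l_t-1$. It obeys (R1) and (R2) with the parities exchanged, and its end is again neutral, because $a=b$. The reflection $x\mapsto2j-1-x$ therefore shows that $l_t-j$ has a symmetric law. Hence
$$\mathbf P(l_t\le j)\ge\tfrac12,\qquad\mathbf P(r_t\ge k)\ge\tfrac12 .\tag{4.1}$$

Fix $\tau>0$. Sending the starting time to $-\infty$ makes $B_t$ decrease to an ergodic set of density $\theta$. So there is an even $R$ with the following property, for every $t$. With probability at least $1/2$, some site of $B_t\cap[j,j+R]$ receives no mark during $[t,t+\tau]$. If also $l_t\le j$, that site stays tagged, and $l_s\le j+R$ throughout $[t,t+\tau]$. Both events are increasing, and the right end is similar.

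Take $k=j+2R$ and let $J$ be the set of odd sites of $[j,k]$. Impose the four events just described on each of $n$ consecutive time intervals. At time $n\tau$, impose also the two events in (4.1) and $J\subset B_{n\tau}$. Lemma 3 and Harris' inequality give
$$\mathbf P(J\subset T_{n\tau})\ge\tfrac14\,\theta^{|J|}\,16^{-n}.\tag{4.2}$$
By Lemma 1, this remains true if either end is made strong.

Now let the right end be strong. Let $\mathbf Q$ be the law with a neutral left end and $\mathbf P_w$ the law with a weak one. While $T\neq\emptyset$, these dynamics differ in only two transitions:

* The left end is removed at rate $1$ under $\mathbf P_w$ and at rate $\sqrt u$ under $\mathbf Q$.
* The left end absorbs the adjacent block at rate $u$ under $\mathbf P_w$ and at rate $\sqrt u$ under $\mathbf Q$. The condition on mates in (R2) never holds there, since $T$ is outer.

Let $N_-$ and $N_+$ count these two transitions up to time $t$. On $\{T_t\ne\emptyset\}$,
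$$\frac{d\mathbf P_w}{d\mathbf Q}=u^{(N_+-N_-)/2}\,e^{-(1-\sqrt u)^2t}.$$
Under $\mathbf Q$, the counts $N_\pm$ are independent Poisson processes of rate $\sqrt u$, stopped at extinction. Given $\delta>0$, the event $\{N_+-N_->\delta t,\ T_t\neq\emptyset\}$ thus has probability at most $e^{-ct}$, with $c=c(\delta,u)>0$. Consequently
$$\mathbf P_w(J\subset T_t)\ge e^{-(1-\sqrt u)^2t}\,u^{\delta t/2}\,\big[\mathbf Q(J\subset T_t)-e^{-ct}\big].$$
Choose $\tau$ with $\tau^{-1}\log16<\min(c,\delta)$. By (4.2), for some large $t=n\tau$,
$$\mathbf P_w(J\subset T_t)>\exp\Big\{-t\Big[(1-\sqrt u)^2+\delta+\tfrac{\delta}{2}|\log u|\Big]\Big\}.$$

This $t$ is fixed, so the inequality also holds on every sufficiently long finite lattice centred on $J$. On the event $J\subset T_t$, the state dominates the initial one. The estimate can therefore be iterated, and it bounds $\lambda_M(w,s)$ by the square bracket. With two strong ends, (4.2) gives $\lambda_M(s,s)\le\delta$ in the same way. Let $\delta\to0$. ∎

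### C. Vanishing density of contact points

**Proposition 5.** *If $\theta=0$, then $\lambda_M(w,w)\to0$.*

*Proof.* **A self-dual percolation model.** Start $\beta$ at time $-S$ and let $S\to\infty$. Whether a given mark is effective depends monotonically on $S$, so the set of effective marks converges.

Draw a vertical time line at each site. An effective mark at $x$ cuts the line at $x$ and places a bridge between the lines at $x\pm1$. The odd lines and the even lines then form planar dual graphs. Connections in the odd graph, written $\leftrightarrow$, are increasing events. The law is invariant under time translations and under reflection in any site. It is ergodic under even space translations, being an equivariant function of independent marks.

Compare this with the process in which all odd sites start tagged. By the proof of Lemma 3, a mark has the same status in both processes unless it falls on $B$ or next to $B$. Since $\theta=0$, the two limiting sets of effective marks coincide. The second process is the first shifted by one site. Hence the even graph is a shifted copy of the odd graph in law.

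**Absence of exponential decay.** Put $g(t)=\mathbf P\big((1,0)\leftrightarrow(1,t)\big)$. We show that there is no $m>0$ with $g(t)\le e^{-mt}$ for all $t\ge0$.

Suppose there is. For odd $x$, the connections from $(1,0)$ to $(x,t)$ and from $(x,t)$ to $(1,2t)$ are equally likely, by reflection. Harris' inequality gives
$$\mathbf P\big((1,0)\leftrightarrow(x,t)\big)\le e^{-m|t|}\qquad\text{uniformly in }x.\tag{4.3}$$
A unit vertical segment is free of marks with probability $e^{-1}$. By Harris' inequality again, (4.3) holds for connections between unit segments, up to a factor $e^2$. The same is true in the even graph. In particular, every cluster meets each column in a bounded set.

Let $I=\{1\}\times[-K,K]$ and let $x>1$ be odd. If $I$ is not connected to column $x$, planar duality provides an even path from $\{2\}\times(-\infty,-K]$ to $\{2\}\times[K,\infty)$. For large $K$ this has probability below $1/4$. For a larger $K'$, independent of $x$, the probability that $I$ reaches column $x$ outside $[-K',K']$ is also below $1/4$. Forbidding marks on both columns during $[-K',K']$, we obtain
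$$\mathbf P\big((1,0)\leftrightarrow(x,0)\big)\ge\tfrac12e^{-4K'}\qquad\text{for all odd }x.\tag{4.4}$$

For each odd cluster $C$ and rational $t$, let $d_C(t)$ be the limiting fraction of odd $x>0$ with $(x,t)\in C$. These limits exist almost surely (compare Ref. [7]). Indeed, give the clusters independent uniform labels. The labels at time $t$ form a stationary sequence, and Birkhoff's theorem in each ergodic component gives every value a frequency.

The $i$-th largest density at time $t$ is invariant under even space translations. It is therefore a constant, and by stationarity the same constant for all $t$. Since $\sum_Cd_C(t)\le1$, these constants together with $0$ form a closed countable set.

On the other hand, $|d_C(t)-d_C(s)|\le|t-s|$, because at most that fraction of the columns is marked between times $s$ and $t$. So $d_C$ extends to a continuous function with values in a countable set, and it must be constant.

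It follows that the average over $x$ of $\mathbf P\big((1,0)\leftrightarrow(x,t)\big)$ has the same limit for all rational $t$. This limit is positive by (4.4), which contradicts (4.3).

**Return to a finite lattice.** Given $\delta>0$, choose $t$ with $g(t)>e^{-\delta t}$. A connection uses finitely many marks. So for large $S$, and then for all large $M$, the same inequality holds for the RPM on a centred lattice of size $M$, started from singletons at time $-S$.

By Lemma 1, each connection from $(1,it)$ to $(1,(i+1)t)$ is at least as likely as the first. Harris' inequality gives probability at least $e^{-\delta nt}$ for a path crossing the time slab $[0,nt]$.

Replacing the state at time $0$ by a single tagged block preserves such a crossing. With weak ends, the tagged sites at time $s$ are exactly those connected to time $0$ within $[0,s]$. Hence $\lambda_M(w,w)\le\delta$. ∎

Strengthening an end can only decrease $\lambda_M$. Lemma 2 and Propositions 4 and 5 therefore prove part (b).

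## V. The lower bound

### A. Comparison with the contact process

A contact point is destroyed at rate $u$. Any mark next to a contact point makes the following even site a contact point. The contact points thus contain a contact process on the even sites, with death rate $u$ and birth rate $1$ in each direction.

Run one such process from a permanent source at $0$ and another from a permanent source at $L$. The profiles of $\pi^+$ and $\pi^-$ agree to the left of the rightmost occupied site of the first process. Indeed, this site is a contact point of both profiles, no avalanche crosses it, and a birth extends the agreement by two sites. The mirror statement holds for the second process.

When the two fronts come within distance two, $\pi^+=\pi^-$. Until then the two contact processes use disjoint marks. Let $X_t$ and $X'_t$ be independent copies of the distance from source to front on a half-line, counted in even sites. For $y>1$,
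$$p(t)\le\mathbf P(X_t+X'_t<L/2)\le y^{L/2}\big(\mathbf E\,y^{-X_t}\big)^2.\tag{5.1}$$

### B. A tilted renewal measure

Relabel the even sites by $\mathbb Z$. Write the contact process as a set $A_t$ that permanently contains $[0,\infty)$, so that $X_t=-\min A_t$. Let $u<1/2$ and $1<y<1/(2u)$.

Following Ref. [8], define
$$F_0=1,\qquad F_{n+1}=\frac u2\sum_{i=0}^nF_iF_{n-i},\qquad \hat F(z)=\sum_nF_nz^n=\frac{1-\sqrt{1-2uz}}{uz}.\tag{5.2}$$
Thus $F_n$ is $(u/2)^n$ times the $n$-th Catalan number. It decreases to zero, so $f_n=F_{n-1}-F_n$, $n\ge1$, is a probability distribution.

Define a measure on sets $\eta\subset\mathbb Z$ as follows. The maximum of $\eta$ is at $r$ with weight $y^r$. The successive spacings to its left are independent with law $f$. Let $G(A)$ be the measure of $\{\eta\cap A=\emptyset\}$.

Let $\varphi(x)$ be the probability that a renewal sequence running left from $x$ avoids $A\setminus\{x\}$. Define $\psi$ by the second of the recursions
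$$\varphi(x)=\sum_{j<x,\ j\notin A}f_{x-j}\varphi(j),\qquad \psi(x)=y^x+\sum_{k>x,\ k\notin A}f_{k-x}\psi(k).$$
Then $G(A)=\sum_{x\notin A}\varphi(x)y^x$. The event that $\eta$ contains $x$ and no other point of $A$ has measure $\varphi(x)\psi(x)$. The generator $\mathcal L$ of $A_t$ therefore satisfies
$$\mathcal LG\le u\sum_{x\in A}\varphi(x)\psi(x)-\sum_{x\notin A,\ z\in A,\ |x-z|=1}\varphi(x)\psi(x).\tag{5.3}$$
This is an inequality only because we have included deaths in $[0,\infty)$.

Let $\varphi_1,\psi_1$ be the restrictions of $\varphi,\psi$ to $A$, and $\varphi_0,\psi_0$ their restrictions to its complement, all extended by zero. Put
$$D(j)=\varphi_0(j)-\varphi_0(j-1),\qquad D'(k)=\psi_0(k)-\psi_0(k+1).$$
Summation by parts turns the recursions into
$$\sum_{j\le x}F_{x-j}D(j)=-\varphi_1(x),\qquad\sum_{k\ge x}F_{k-x}D'(k)=y^x-\psi_1(x).\tag{5.4}$$
Inverting these convolutions with $1/\hat F(z)=1-\frac u2z\hat F(z)$ gives
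$$\alpha_k:=D(k+1)+\varphi_1(k+1)=\frac u2\sum_{j\le k}F_{k-j}\varphi_1(j)\ge0,$$
$$\zeta_k:=D'(k)+\psi_1(k)=\frac{y^k}{\hat F(y)}+\frac u2\sum_{j>k}F_{j-k-1}\psi_1(j)\ge0 .$$

Multiply the two equations (5.4), sum over $x$, and use (5.2):
$$\frac u2\sum_x\varphi_1(x)\big(\psi_1(x)-y^x\big)=\sum_{j\le k}D(j)D'(k)F_{k-j+1}.$$
The sum on the right is finite. Summing first over $j$ gives $-\sum_kD'(k)\alpha_k$. Summing first over $k$ gives $\sum_kD(k+1)(y^k-\zeta_k)$. Adding the two evaluations, we find
$$u\sum_{x\in A}\varphi\psi=u\sum_x\varphi_1(x)y^x+\sum_kD(k+1)y^k+\sum_kQ_k,\tag{5.5}$$
where $Q_k=-D'(k)\alpha_k-D(k+1)\zeta_k$. There are four cases:

* If $k,k+1\in A$, then $Q_k=0$.
* If $k,k+1\notin A$, then $Q_k=-2\alpha_k\zeta_k\le0$.
* If only $k+1\in A$, then $Q_k=\psi(k)\big(\varphi(k)-\alpha_k\big)\le\varphi(k)\psi(k)$.
* If only $k\in A$, then $Q_k=\varphi(k+1)\big(\psi(k+1)-\zeta_k\big)\le\varphi(k+1)\psi(k+1)$.

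So $\sum_kQ_k$ is at most the birth term in (5.3).

Finally, $\sum_jD(j)y^j=(1-y)G$. By (5.4), this gives $\sum_x\varphi_1(x)y^x=(y-1)\hat F(y)G$. Substituting in (5.5) and (5.3), we obtain
$$\mathcal LG\le-\gamma G,\qquad\gamma=\Big(1-\frac1y\Big)\big(1-uy\hat F(y)\big)=\Big(1-\frac1y\Big)\sqrt{1-2uy}.$$

The function $G$ is bounded, so $\mathbf E\,G(A_t)\le e^{-\gamma t}G(A_0)$. Moreover, $G(A)\ge y^{\min A}/(y-1)$, with equality for $A_0=[0,\infty)$. Hence $\mathbf E\,y^{-X_t}\le e^{-\gamma t}$.

Equations (5.1) and (3.1) now give $E_1\ge2\gamma$. The maximum of $\gamma$ is attained at $y(y+1)=1/u$, which proves part (c).

## VI. Summary and Discussion

We have shown that the infinite-size gap exists for all $0<u\le1$ and have bounded it explicitly. Evaluating the formulas of the theorem, with outward rounding, gives the following values.

| $u$ | 0.1 | 0.2 | 0.3 | 0.4 | 0.5 | 0.7 | 0.9 |
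|---|---|---|---|---|---|---|---|
| lower bound on $\Delta$ | 0.854 | 0.470 | 0.228 | 0.074 | – | – | – |
| upper bound on $\Delta$ | 0.936 | 0.612 | 0.410 | 0.271 | 0.172 | 0.054 | 0.0053 |

By part (a), every exact diagonalization value is also an upper bound on $\Delta$.

Near the integrable point, part (b) reads $\Delta(u)\le\big(\tfrac12+o(1)\big)(1-u)^2$. If the gap closes there as $(1-u)^{\nu_t}$, then $\nu_t\ge2$. This is consistent with the fit of Ref. [4]. It also bears on the caveat of Ref. [2]: any plateau of $E_1$ at $u=0.9$ lies below $0.0053$, so its absence on lattices of 64 sites is not evidence of a massless phase.

The theorem does not locate the transition, since it leaves the sign of $\Delta$ undetermined for $1/2\le u<1$. It does show that a positive gap forces a positive density of contact points. The converse, which would turn the cluster measurements of Refs. [3,4] into statements about the spectrum, is not proved here.

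## References

[1] J. de Gier, B. Nienhuis, P. A. Pearce and V. Rittenberg, *The raise and peel model of a fluctuating interface*, J. Stat. Phys. **114**, 1 (2004), cond-mat/0301430.

[2] M. Beccaria, M. Campostrini and A. Feo, *Critical behavior in a non-local interface model*, cond-mat/0510398.

[3] F. C. Alcaraz, E. Levine and V. Rittenberg, *Conformal invariance and its breaking in a stochastic model of a fluctuating interface*, cond-mat/0604223.

[4] D. A. C. Jara and F. C. Alcaraz, *Critical phases in the raise and peel model*, arXiv:1802.02401.

[5] R. Durrett and R. B. Schinazi, *Boundary modified contact processes*, J. Theor. Probab. **13**, 575 (2000).

[6] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960). For the inequality for Poisson processes, see G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge, 2017), Chapter 20.

[7] R. Lyons and O. Schramm, *Indistinguishability of percolation clusters*, Ann. Probab. **27**, 1809 (1999), math/9811170.

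[8] R. Holley and T. M. Liggett, *The survival of contact processes*, Ann. Probab. **6**, 198 (1978).

[9] D. V. Widder, *The Laplace Transform* (Princeton, 1941), Chapter II.
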